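\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\cpl}{\mathrm{Cpl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\title[A short proof of the iterated Brenier theorem]{A Short Proof of the Brenier Theorem on Iterated Wasserstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

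\begin{document}

\begin{abstract}
Beiglb\"ock, Pammer and Schrott showed that the iterated Wasserstein space $\Pc_2^N(H)$ over a separable Hilbert space carries a probability of full support from which every quadratic transport problem has a unique solution, given by a map. We give a short proof, for the same measure and with regularity of all orders. It uses neither duality nor convex functions. An optimal plan on $\Pc_2^N(H)$ is lifted, at the same cost, to a plan on a Hilbert space. There, monotonicity of the support and the Lebesgue differentiation theorem show that optimal plans starting from the occupation measure of a Wiener path are maps. The same lifting lemma then yields the description of the optimizer as the gradient of a convex adapted-law invariant function.

\medskip
\noindent\emph{keywords: Brenier's theorem, iterated Wasserstein space, Monge problem, Lions lift, occupation measure.}
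\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a Polish metric space $(\X,d)$, we equip the set $\Pc_2(\X)$ of probabilities with finite second moment with the distance defined by
\begin{equation}\label{eq:W2}
 \W_2^2(\mu,\nu)=\min_{\pi\in\cpl(\mu,\nu)}\int d^2\,d\pi ,
\end{equation}
where $\cpl(\mu,\nu)$ is the set of couplings. A measure $\mu\in\Pc_2(\X)$ is \emph{transport regular} if, for every $\nu\in\Pc_2(\X)$, problem \eqref{eq:W2} has exactly one minimizer and this minimizer is of Monge type, i.e.\ equal to $(\id,T)_\#\mu$ for a Borel map $T$. By Brenier's theorem \cite{Br91}, absolutely continuous measures in $\Pc_2(\R^d)$ have this property.

Since $(\Pc_2(\X),\W_2)$ is again Polish, the construction can be repeated. For a separable Hilbert space $H$ put $\Pc_2^0(H)=H$ and $\Pc_2^{n+1}(H)=\Pc_2(\Pc_2^n(H))$. Define $R_n\subseteq\Pc_2^n(H)$ by $R_0=H$ and
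\[
 R_{n+1}=\{\mu\in\Pc_2^{n+1}(H):\ \mu\text{ is transport regular and concentrated on }R_n\}.
\]
The elements of $R_{n+1}$ are called \emph{transport regular of all orders}. Our purpose is to give a short proof of the main theorem of Beiglb\"ock--Pammer--Schrott \cite[Theorem 1.1]{BPS}, including the refinements stated after it.

\begin{theorem}[Monge solutions, \cite{BPS}]\label{thm:main}
For every $N\ge1$ there is a transport regular probability $\Lambda$ on $\Pc_2^N(H)$ with full support. Moreover $\Lambda$, and every $P\in\Pc_2^{N+1}(H)$ with $P\ll\Lambda$, is transport regular of all orders.
\end{theorem}

\begin{corollary}\label{cor:dense}
The set $R_{N+1}$ is dense in $\Pc_2^{N+1}(H)$.
\end{corollary}

\subsection{The reference measure and the form of the optimal map}\label{sec:measure}

We keep the measure $\Lambda$ of \cite{BPS} and describe it recursively. Let $\lambda$ be Lebesgue measure on $[0,1]$. Define Hilbert spaces $H_n$ and maps $\ell_n:H_n\to\Pc_2^n(H)$ by $H_0=H$, $\ell_0=\id$ and
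\begin{equation}\label{eq:ell}
 H_{n+1}=L_2([0,1];H_n),\qquad \ell_{n+1}(b)=(\ell_n)_\#(b_\#\lambda).
\end{equation}
Here $b_\#\lambda$ is the \emph{occupation measure} of the path $b=(b_t)_{t\in[0,1]}$. Under the identification $H_N=L_2([0,1]^N;H)$, the map $\ell_N$ is the \emph{adapted law} of \cite{BPS}.

Let $\gamma_0$ be a non-degenerate centered Gaussian measure on $H$. Let $\gamma_{n+1}$ be the law on $H_{n+1}$ of an $H_n$-valued Wiener process $(W_t)_{t\in[0,1]}$ with $W_1\sim\gamma_n$. Thus $\gamma_N$ is the law of the $H$-valued Brownian sheet with $N$ parameters. We set
\[
 \Lambda=(\ell_N)_\#\gamma_N .
\]

A function on $H_N$ is \emph{adapted-law invariant} if it has the form $\overline\phi=\phi\circ\ell_N$. Such functions play no role in our proof of Theorem~\ref{thm:main}. With little extra work, however, we also recover the description of the optimizer in \cite[Theorems 1.4 and 1.5]{BPS}.

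\begin{theorem}[Convex potentials, \cite{BPS}]\label{thm:brenier}
Let $P,Q\in\Pc_2^{N+1}(H)$ with $P\ll\Lambda$, and let $X$ be any $H_N$-valued random variable with $\ell_N(X)\sim P$. If $\overline\phi:H_N\to(-\infty,\infty]$ is proper, convex, lsc and adapted-law invariant, then a.s.\ $\partial\overline\phi(X)$ has at most one element, written $\nabla\overline\phi(X)$. A coupling $\Pi\in\cpl(P,Q)$ is the optimal one if and only if
\[
 \big(\ell_N(X),\ell_N(\nabla\overline\phi(X))\big)\sim\Pi
\]
for such a function with $\partial\overline\phi(X)\neq\emptyset$ a.s.
\end{theorem}

\subsection{Outline of the argument}

As in \cite{BPS}, Theorem~\ref{thm:main} follows by induction from two statements. The simplification lies in their proofs.

The first is that the occupation measure of a Wiener path is transport regular. In \cite[Section 3.3]{BPS} this is reduced to Zaj\'\i\v cek's theorem on the singular sets of convex functions. One must then show that the path spends no time on any Lipschitz hypersurface, which takes a multiscale argument and a lemma on changing the direction of a Lipschitz graph. We look instead at the barycenter $m_t$ of the mass sent from $W_t$. If $t$ is a Lebesgue point of $m$ and $W_t$ sends mass to $y\ne m_t$, then monotonicity prevents the path from leaving $W_t$ in the direction $y-m_t$ for a positive fraction of the time. By scaling and a zero-one law, the path does so in every direction.

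The second is that transport regularity passes from $H_n$ to $\Pc_2^n(H)$. In \cite{BPS} this is done by lifting dual potentials. That requires a conjugation theorem for the adapted Lions lift, which rests on a dynamic programming principle and on the density of bi-adapted maps among bicausal couplings, as well as a theory of $N$-Monge couplings; see \cite[Sections 5--7 and the appendix]{BPS}. We lift the plan instead. The optimal maps at the lower levels, which the induction provides anyway, give a lift with exactly the same cost. As $\ell_n$ is $1$-Lipschitz, the lifted plan is optimal, and so it is a map.

\subsection{Related literature}

Monge solutions between laws of random measures were first obtained by Emami--Pass \cite{EP}, over a Riemannian manifold and under a Rademacher-type hypothesis on the reference measure. Independently of \cite{BPS}, Pinzi--Savar\'e \cite{PS} treated the case $N=1$ through totally convex functionals and images of Gaussian measures. Pinzi \cite{Pi} extended the theory for $N=1$ to strictly convex Banach spaces, also using optimal transport on the lifted space. For general $N$ we know of no proof other than that of \cite{BPS}. The measure $\Lambda$, the scheme of the induction and, in essence, the statements of Theorems~\ref{thm:wiener} and~\ref{thm:criterion} are taken from there.

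Our tools have precedents. Optimal plans are lifted along quotients by compact isometry groups in Lott--Villani \cite{LV} and Galaz-Garc\'ia--Kell--Mondino--Sosa \cite{GKMS}. In that setting a distance in the quotient can be realized from every point of a fiber. For $\ell_n$ this fails, and Lemma~\ref{lem:lift} supplies enough points at which it holds. Combining monotonicity with density points in order to avoid duality is the method of Champion--De~Pascale \cite{CD11,CD14}. Lemma~\ref{lem:gauss} and its proof are classical, cf.\ \cite{Ar,CM} and \cite[Section 6.2]{AGS}.

\subsection{Organization of the paper}

Section~\ref{sec:hilbert} deals with Gaussian measures and occupation measures on a Hilbert space. Section~\ref{sec:iterated} contains the lifting argument and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}. Theorem~\ref{thm:brenier} is derived in Section~\ref{sec:convex}.

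\section{Transport regularity on a Hilbert space}\label{sec:hilbert}

\subsection{Recap of standard facts}

\begin{tcolorbox}
A measure is \emph{concentrated} on a set if that set contains a Borel set of full measure, and ``almost every'' is understood in the same way. In particular we never need to know whether $R_n$ is measurable. The letter $E$ denotes a separable Hilbert space, and $(\pi_x)_x$ denotes the disintegration of a coupling $\pi$ with respect to its first marginal.
\end{tcolorbox}

A set $\Gamma\subseteq E\times E$ is \emph{monotone} if $\langle x'-x,y'-y\rangle\ge0$ for all $(x,y),(x',y')\in\Gamma$. We write $\Gamma(x)=\{y:(x,y)\in\Gamma\}$. A centered Gaussian measure on $E$ is \emph{non-degenerate} if $\langle\cdot,v\rangle$ has positive variance for all $v\neq0$. We use the following textbook facts, in which $\X,\Y$ are Polish.

\begin{enumerate}
\item[(F1)] The minimum in \eqref{eq:W2} is attained. For $\X=E$, the support of every minimizer is monotone \cite[Theorems 4.1 and 5.10]{Vi}.
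\item[(F2)] If $S\subseteq\X\times\Y$ is Borel, its projection to $\X$ is universally measurable. If a probability $\mu$ is concentrated on this projection, there is a Borel map $s$ with $(x,s(x))\in S$ for $\mu$-a.e.\ $x$ \cite[Theorems 18.1 and 21.10]{Ke}.
\item[(F3)] A non-degenerate centered Gaussian measure $\gamma$ on $E$ has finite second moment and full support, and its coordinates in a suitable orthonormal basis are independent. There is a Wiener process with $W_1\sim\gamma$, i.e.\ a continuous process with $W_0=0$, independent increments and $(W_s-W_t)/\sqrt{s-t}\sim\gamma$ for $s>t$ \cite{Bo,DZ}.
\item[(F4)] If $m\in L_1([0,1];E)$, then $k\int_t^{t+1/k}|m_s-m_t|\,ds\to0$ as $k\to\infty$, for a.e.\ $t$ \cite[Section II.2]{DU}.
\end{enumerate}

We add two elementary remarks.

\begin{enumerate}
\item[(F5)] If every optimal plan $\pi$ with first marginal $\mu$ has $\pi_x$ Dirac for $\mu$-a.e.\ $x$, then $\mu$ is transport regular. Indeed, all optimal plans are then of Monge type. The average of two optimal plans with the same marginals is optimal, and it is of Monge type only if they coincide.
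\item[(F6)] If $g:\X\to\Y$ is continuous and $A\subseteq\Y$, then a probability $\mu$ is concentrated on $g^{-1}(A)$ if and only if $g_\#\mu$ is concentrated on $A$. Indeed, a Borel set of full measure contains a $\sigma$-compact one, whose image is $\sigma$-compact.
\end{enumerate}

\subsection{Gaussian measures}

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be a non-degenerate centered Gaussian measure on $E$. If $\Gamma\subseteq E\times E$ is closed and monotone, then $\Gamma(x)$ has at most one element for $\gamma$-a.e.\ $x$. In particular, every $\mu\in\Pc_2(E)$ with $\mu\ll\gamma$ is transport regular.
\end{lemma}

\begin{proof}
Let $(e_k)$ be the basis from (F3). Let $A_k$ be the set of $x$ for which $\langle\cdot,e_k\rangle$ takes at least two values on $\Gamma(x)$; it is universally measurable by (F2). For $r>0$, $y\in\Gamma(x)$ and $y'\in\Gamma(x+re_k)$, monotonicity gives $\langle y,e_k\rangle\le\langle y',e_k\rangle$. So distinct points of $A_k$ on a line parallel to $e_k$ give rise to disjoint open intervals, and each such line meets $A_k$ in a countable set. The $k$-th coordinate is atomless and independent of the others, hence $\gamma(A_k)=0$ by Fubini's theorem. Outside $\bigcup_kA_k$ the set $\Gamma(x)$ has at most one element. The last claim follows from (F1) and (F5).
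\end{proof}

\subsection{Occupation measures of Wiener processes}

\begin{theorem}\label{thm:wiener}
Let $W$ be an $E$-valued Wiener process with $W_1$ non-degenerate. Then $b_\#\lambda$ is transport regular for almost every path $b\in C([0,1];E)$ of $W$.
\end{theorem}

Write $\sgn x=x/|x|$ and $\sgn0=0$. For a continuous path $b$, a time $t\in[0,1)$ and $v\in E$ put
\[
 \rho_t(b,v)=\limsup_{k\to\infty}\ k\int_t^{t+1/k}\langle\sgn(b_s-b_t),v\rangle^+\,ds .
\]
This quantity is Borel in $(t,b)$ and $1$-Lipschitz in $v$.

\begin{lemma}\label{lem:path}
Let $b\in C([0,1];E)$. Suppose that for a.e.\ $t$ we have $\rho_t(b,v)>0$ for all $v\ne0$. Then $b_\#\lambda$ is transport regular.
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal plan from $b_\#\lambda$ to some $\nu\in\Pc_2(E)$, and let $\Gamma$ be its support. The barycenters $m_s=\int y\,\pi_{b_s}(dy)$ define an element of $L_1([0,1];E)$. For a.e.\ $s$ the measure $\pi_{b_s}$ is concentrated on $\Gamma(b_s)$. For such $s$, integrating the monotonicity inequality gives
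\[
 \langle b_s-b_t,\,m_s-y\rangle\ge0\qquad\text{for all }t\text{ and all }y\in\Gamma(b_t).
\]
Fix $t$ at which both the hypothesis and (F4) hold, and let $y\in\Gamma(b_t)$. Then for a.e.\ $s$
\[
 \langle\sgn(b_s-b_t),\,y-m_t\rangle\le\langle\sgn(b_s-b_t),\,m_s-m_t\rangle\le|m_s-m_t| .
\]
Taking positive parts and averaging over $s$ yields $\rho_t(b,y-m_t)=0$, so $y=m_t$. Thus $\pi_{b_t}=\delta_{m_t}$ for a.e.\ $t$, and (F5) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
The function $\kappa(v)=\E[\langle\sgn W_1,v\rangle^+]$ is $1$-Lipschitz, and it is positive for $v\neq0$ by non-degeneracy. Fix $t<1$ and $v$. Since $\sgn(W_s-W_t)\sim\sgn W_1$, the averages defining $\rho_t(W,v)$ all have expectation $\kappa(v)$. They are bounded by $|v|$, so Fatou's lemma gives $\E[\rho_t(W,v)]\ge\kappa(v)$.

For every $\varepsilon>0$, the variable $\rho_t(W,v)$ depends only on the increments of $W$ in $(t,t+\varepsilon]$. It is therefore a tail variable of the independent families of increments in the intervals $[t+2^{-j-1},t+2^{-j}]$, and is a.s.\ constant by Kolmogorov's zero-one law. Hence
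\begin{equation}\label{eq:rho}
 \rho_t(W,v)\ge\kappa(v)
\end{equation}
almost surely. By Fubini's theorem, almost every path satisfies \eqref{eq:rho} for a.e.\ $t$ and all $v$ in a fixed countable dense set. At such $t$ it holds for all $v$, both sides being continuous in $v$. Now apply Lemma~\ref{lem:path}.
\end{proof}

\section{Transport regularity on $\Pc_2^N(H)$}\label{sec:iterated}

\begin{tcolorbox}
At every level we write $d$ for the metric of $\Pc_2^n(H)$ and $|\cdot|$ for the norm of $H_n$. We put $G_n=\ell_n^{-1}(R_n)\subseteq H_n$.
\end{tcolorbox}

For $x,y\in H_n$ and $a>0$ we have
\begin{equation}\label{eq:basic}
 d(\ell_nx,\ell_ny)\le|x-y|,\qquad d(\ell_nx,\ell_n0)=|x|,\qquad aG_n=G_n .
\end{equation}
All three follow by induction. For the first, note that $(\ell_n\circ b,\ell_n\circ b')_\#\lambda$ couples $\ell_{n+1}b$ and $\ell_{n+1}b'$. For the second, note that $\ell_{n+1}0$ is the Dirac mass at $\ell_n0$. For the third, multiplication by $a$ on $H$ induces, by repeated push-forward, bijections $D_a$ of the spaces $\Pc_2^n(H)$ with $\ell_n(ax)=D_a\ell_n(x)$. These multiply all distances by $a$, so they preserve optimal plans, Monge plans and hence the sets $R_n$.

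\subsection{Criterion for transport regularity via lifted plans}

The following is our counterpart of \cite[Corollary 8.3]{BPS}.

\begin{theorem}\label{thm:criterion}
If $\alpha\in\Pc_2(H_n)$ is transport regular and concentrated on $G_n$, then $(\ell_n)_\#\alpha\in R_{n+1}$.
\end{theorem}

It rests on the fact that, seen from a point of $G_n$, distances in $\Pc_2^n(H)$ are realized in $H_n$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $X$ and $Z$ be random variables with values in $H_n$ and $\Pc_2^n(H)$, and assume that the law of $X$ is concentrated on $G_n$. Then, on the same probability space, there is an $H_n$-valued random variable $Y$ such that a.s.
\begin{equation}\label{eq:lift}
 \ell_nY=Z,\qquad |X-Y|=d(\ell_nX,Z).
\end{equation}
\end{lemma}

\begin{proof}
For each $n$ it suffices to treat constant $X$ and $Z$: the triples satisfying \eqref{eq:lift} form a closed set, so (F2) then provides $Y$ as a Borel function of $(X,Z)$.

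For $n=0$ take $Y=Z$. Assume the lemma for $n$, and let $b\in G_{n+1}$ and $\nu\in\Pc_2^{n+1}(H)$. Since $\mu=\ell_{n+1}b$ lies in $R_{n+1}$, there is an optimal map $T$ from $\mu$ to $\nu$, and $b_\#\lambda$ is concentrated on $G_n$. Apply the lemma at level $n$ on the probability space $([0,1],\lambda)$ to the variables $t\mapsto b_t$ and $t\mapsto T(\ell_nb_t)$. We obtain a path $b'$ with $\ell_nb'_t=T(\ell_nb_t)$ for a.e.\ $t$ and
\[
 \int_0^1|b_t-b'_t|^2\,dt=\int d(z,T(z))^2\,\mu(dz)=d(\mu,\nu)^2 .
\]
Thus $b'\in H_{n+1}$, $\ell_{n+1}b'=T_\#\mu=\nu$ and $|b-b'|=d(\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By (F6), $\mu=(\ell_n)_\#\alpha$ is concentrated on $R_n$. Let $\pi$ be an optimal plan from $\mu$ to some $\nu\in\Pc_2^{n+1}(H)$. Choose $X\sim\alpha$ and, given $X$, choose $Z$ with conditional law $\pi_{\ell_nX}$. Then $(\ell_nX,Z)\sim\pi$. Let $Y$ be as in Lemma~\ref{lem:lift}; it is square integrable by \eqref{eq:lift}. Any pair $(X',Y')$ with $X'\sim X$ and $Y'\sim Y$ satisfies
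\[
 \E|X'-Y'|^2\ \ge\ \E\, d(\ell_nX',\ell_nY')^2\ \ge\ \W_2^2(\mu,\nu)\ =\ \E|X-Y|^2 .
\]
So $(X,Y)$ is an optimal coupling on $H_n$. As $\alpha$ is transport regular, $Y$ is a.s.\ a Borel function of $X$, and then so is $Z=\ell_nY$. The conditional law $\pi_{\ell_nX}$ of $Z$ given $X$ is therefore a.s.\ Dirac. Since $\ell_nX\sim\mu$, we conclude by (F5).
\end{proof}

\subsection{Existence of transport regular measures}

We first check that the recursion defining $\gamma_n$ preserves non-degeneracy. Let $C$ be the covariance operator of $\gamma_n$ and $W$ the Wiener process with $W_1\sim\gamma_n$. For $f\in H_{n+1}$, the variable $\int_0^1\langle W_t,f_t\rangle\,dt$ is centered Gaussian with variance
\[
 \int_0^1\!\!\int_0^1\min(s,t)\,\langle Cf_s,f_t\rangle\,ds\,dt=\int_0^1\langle CF_r,F_r\rangle\,dr,\qquad F_r=\int_r^1f_t\,dt .
\]
If $\gamma_n$ is non-degenerate, this vanishes only for $F=0$, that is, for $f=0$. So every $\gamma_n$ is a non-degenerate centered Gaussian measure.

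\begin{proposition}\label{prop:induction}
For every $n\geq 0$, the measure $\gamma_n$ is concentrated on $G_n$.
\end{proposition}

\begin{proof}
We have $G_0=H$. Suppose that $B\subseteq G_n$ is Borel with $\gamma_n(B)=1$, and let $W$ be the Wiener process with $W_1\sim\gamma_n$. Since $W_t/\sqrt t\sim\gamma_n$, Fubini's theorem and \eqref{eq:basic} show that almost every path $b$ satisfies $b_t\in\sqrt t\,B\subseteq G_n$ for a.e.\ $t$. Hence, for almost every path, $b_\#\lambda$ is concentrated on $G_n$ by (F6) and transport regular by Theorem~\ref{thm:wiener}. Theorem~\ref{thm:criterion} gives
\[
 \ell_{n+1}b=(\ell_n)_\#(b_\#\lambda)\in R_{n+1},
\]
that is, $b\in G_{n+1}$. Applying (F6) to the embedding of $C([0,1];H_n)$ into $H_{n+1}$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:basic}, $\Lambda=(\ell_N)_\#\gamma_N$ has finite second moment. As $G_N\ne\emptyset$, Lemma~\ref{lem:lift} shows that the continuous map $\ell_N$ is onto. Hence $\Lambda$ inherits full support from $\gamma_N$.

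Let $P\in\Pc_2^{N+1}(H)$ have density $f$ with respect to $\Lambda$; this includes $P=\Lambda$. The probability $\alpha=(f\circ\ell_N)\,\gamma_N$ satisfies $(\ell_N)_\#\alpha=P$ and has finite second moment by \eqref{eq:basic}. It is transport regular by Lemma~\ref{lem:gauss} and concentrated on $G_N$ by Proposition~\ref{prop:induction}. Theorem~\ref{thm:criterion} yields $P\in R_{N+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Finitely supported measures are dense in $\Pc_2^{N+1}(H)$. In such a measure, replace each Dirac mass $\delta_\mu$ by $\Lambda$ conditioned on the $\varepsilon$-ball around $\mu$. The result is within distance $\varepsilon$ and belongs to $R_{N+1}$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Characterization of the optimizer by convex potentials}\label{sec:convex}

In this section we deduce Theorem~\ref{thm:brenier} from the lifting lemma. Write $\ell=\ell_N$, and for $\mu,\nu\in\Pc_2^N(H)$ put
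\[
 |\mu|=d(\mu,\ell0),\qquad \MC(\mu,\nu)=\tfrac12\big(|\mu|^2+|\nu|^2-d(\mu,\nu)^2\big).
\]
This is the maximal covariance of \cite{BPS}. By \eqref{eq:basic} we have $|\ell x|=|x|$ and $\langle x,y\rangle\le\MC(\ell x,\ell y)$, with equality if and only if $|x-y|=d(\ell x,\ell y)$. For proper $\phi:\Pc_2^N(H)\to(-\infty,\infty]$ set $\overline\phi=\phi\circ\ell$ and
\[
 \phi^{\MC}(\nu)=\sup_\mu\big(\MC(\mu,\nu)-\phi(\mu)\big),\qquad
 \partial_{\MC}\phi(\mu)=\{\nu:\phi(\mu)+\phi^{\MC}(\nu)=\MC(\mu,\nu)\}.
\]
We use Kantorovich duality for the cost $-\MC$ in the following form \cite[Theorem 5.10(ii)]{Vi}.
\begin{enumerate}
\item[(F7)] A coupling $\Pi$ of $P,Q\in\Pc_2^{N+1}(H)$ is optimal if and only if there is a proper $\phi$ with $\nu\in\partial_{\MC}\phi(\mu)$ for $\Pi$-a.e.\ $(\mu,\nu)$. In that case one can take $\phi=\psi^{\MC}$ for a proper $\psi$.
\end{enumerate}

The first assertion below is the conjugation theorem \cite[Theorem 1.8]{BPS}. As usual, $*$ denotes the convex conjugate on $H_N$.

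\begin{proposition}\label{prop:conj}
For proper $\phi$ we have $\overline\phi^{\,*}=\overline{\phi^{\MC}}$. Moreover
\begin{equation}\label{eq:subdiff}
 \ell\big(\partial\overline\phi(x)\big)\subseteq\partial_{\MC}\phi(\ell x)\quad\text{for all }x\in H_N,\text{ with equality if }x\in G_N .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mu$. For $y\in G_N$, Lemma~\ref{lem:lift} gives
\[
 \sup_{x:\,\ell x=\mu}\langle x,y\rangle=\MC(\mu,\ell y).
\]
The left side is $|\mu|$-Lipschitz in $y$ and the right side is continuous. As $G_N$ is dense by Proposition~\ref{prop:induction} and (F3), the identity holds for all $y\in H_N$. Subtracting $\phi(\mu)$ and taking the supremum over $\mu$ gives $\overline\phi^{\,*}(y)=\phi^{\MC}(\ell y)$. Consequently
\[
 \overline\phi(x)+\overline\phi^{\,*}(y)=\phi(\ell x)+\phi^{\MC}(\ell y)\ \ge\ \MC(\ell x,\ell y)\ \ge\ \langle x,y\rangle ,
\]
and $y\in\partial\overline\phi(x)$ exactly when both inequalities are equalities. The first is an equality if and only if $\ell y\in\partial_{\MC}\phi(\ell x)$. If $x\in G_N$, Lemma~\ref{lem:lift} provides, in every fiber of $\ell$, a point $y$ for which the second is an equality. This proves \eqref{eq:subdiff}.
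\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brenier}]
Let $\overline\phi=\phi\circ\ell$ be proper, convex and lsc. The graph of $\partial\overline\phi$ is closed and monotone. By Lemma~\ref{lem:gauss}, Proposition~\ref{prop:induction} and the equality case of \eqref{eq:subdiff}, the set $\partial_{\MC}\phi(\ell x)$ has at most one element for $\gamma_N$-a.e.\ $x$. By (F6) and $P\ll\Lambda$, the same holds a.s.\ for $\partial_{\MC}\phi(\ell X)$. In view of \eqref{eq:subdiff}, all elements of $\partial\overline\phi(X)$ then have the same image under $\ell$, and thus the same norm. A convex subset of a sphere in a Hilbert space has at most one element, which proves the first claim. If $\partial\overline\phi(X)\neq\emptyset$ a.s., then $\nabla\overline\phi(X)$ is a random variable by (F2).

If $(\ell X,\ell\nabla\overline\phi(X))\sim\Pi$, then $\Pi$ is optimal by \eqref{eq:subdiff} and (F7).

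Conversely, let $\Pi$ be optimal. By Theorem~\ref{thm:main} it is unique and of the form $(\id,T)_\#P$, and $X\in G_N$ a.s. Take $\phi=\psi^{\MC}$ as in (F7). Then $\overline\phi=\overline\psi^{\,*}$ is proper, convex, lsc and adapted-law invariant, and a.s.
\[
 T(\ell X)\in\partial_{\MC}\phi(\ell X)=\ell\big(\partial\overline\phi(X)\big).
\]
Hence $\partial\overline\phi(X)\ne\emptyset$ and $\ell\nabla\overline\phi(X)=T(\ell X)$ a.s., so that $(\ell X,\ell\nabla\overline\phi(X))\sim\Pi$.
\end{proof}

\end{document}
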